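# A short proof that every non-Dynkin format contains a non-licci ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Veliche and Weyman proved that, in a localized polynomial ring, every non-Dynkin format is realized by a grade 3 perfect ideal that is not licci. We give a short proof that uses only the basic properties of linkage. It works in every regular local ring of dimension at least 3, and so proves Part I of their conjecture in full.

## 1. Introduction

Let $(Q,\mathfrak n)$ be a regular local ring and $I$ a perfect ideal of grade 3. The Betti numbers $(1,m,m+n-1,n)$ of $Q/I$ are called the *format* of $I$. Here $m=\mu(I)$ is the minimal number of generators, and $n=r(I)$ is the type of $Q/I$. The ideal is *licci* if it is in the linkage class of a complete intersection.

The graph of the format has a central vertex and three arms, with $1$, $m-3$ and $n$ further vertices. It is a Dynkin diagram exactly when $\min(m-3,n)\le1$, or when $(m-3,n)$ is $(2,2)$, $(2,3)$ or $(2,4)$ up to order. So the format is *non-Dynkin* exactly when, componentwise,

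$$
(m-3,n)\ \ge\ (3,3),\quad (5,2)\quad\text{or}\quad(2,5). \tag{1}
$$

**Theorem.** *Let $Q$ be a regular local ring of dimension at least 3. Every non-Dynkin format $(1,m,m+n-1,n)$ with $m\ge3$ and $n\ge1$ is the format of a grade 3 perfect ideal of $Q$ that is not licci.*

### Previous results

Christensen, Veliche and Weyman [CVW, Theorem 3.2] proved this for $Q=k[X_1,\dots,X_e]_{(X_1,\dots,X_e)}$, with $k$ any field and $e\ge3$. For arbitrary regular local rings it is Part I of their conjecture. They reduce by linkage to the formats $(1,6,8,3)$ and $(1,8,9,2)$. Their proof relies on:

- the classification of Tor algebras in codimension 3 [AKM], to control formats under linkage;
- the Huneke–Ulrich obstruction [HU, Corollary 5.13], from the theory of universal linkage;
- resolutions of determinantal ideals and of compressed algebras [FL], for the two basic examples;
- Pfaffian ideals and the Buchsbaum–Eisenbud theorem [BE], to show that all the formats occur.

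I know of no other proof. Guerrieri, Ni and Weyman [GNW1, GNW2] proved in equicharacteristic zero that ideals of Dynkin format are licci. In [GNW3] they refer to [CVW] for the non-Dynkin case.

### What is new

We keep the plan of [CVW], which is to link outward from two examples, but use none of the four ingredients above.

- The classification of Tor algebras is replaced by one observation: the Koszul relation between generators with a common nonunit factor is not a minimal relation. Squaring one element of a linking sequence creates such generators and raises the type by one. This step can be repeated, and it constructs all the required formats directly (§3).
- The Huneke–Ulrich theorem is replaced by a length invariant. Its invariance under linkage is proved in a few lines (§4).
- The two examples are explicit and are checked by counting monomials (§5).

No grading or ground field is needed, which gives the extension to all regular local rings.

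Several ideas come from earlier work. Lemma 1 is a directly proved special case of [CVW, Proposition 2.2(b)], and uses their device of perturbing generators to a regular sequence. The ideal constructed in Lemma 2 is a basic double link, a construction going back to [LR]. The invariant in §4 is the tangent excess of the Hilbert scheme of points. For finite subschemes of smooth varieties, Jelisiejew, Ramkumar and Sammartano [JRS, Theorem 5.4] proved its invariance using nested Hilbert schemes. Such invariants go back to Buchweitz [B] and to Buchweitz and Ulrich [BU]. None of these results is assumed below.

## 2. Standard facts on linkage

Apart from textbook commutative algebra, we use only the following two facts of Peskine and Szpiro [PS, §§1–2]. For (L1), see also [E, Theorem 21.23].

Let $I$ be perfect of grade 3, let $C\subsetneq I$ be generated by a regular sequence $f_1,f_2,f_3$, and put $J=C:I$. We call $(I,J;C)$ a *link*.

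**(L1)** The ideal $J$ is perfect of grade 3, $C:J=I$, and $J/C\cong\operatorname{Ext}^3_Q(Q/I,Q)$. In particular, $r(I)=\mu(J/C)$.

**(L2)** Let $F$ be the minimal free resolution of $Q/I$, let $K$ be the Koszul complex on $f_1,f_2,f_3$, and let $\varphi\colon K\to F$ lift $Q/C\to Q/I$. Then the mapping cone of $\varphi^*\colon F^*\to K^*$ resolves $Q/J$. In particular, there is a presentation

$$
F_2^*\oplus K_1^*\longrightarrow F_3^*\oplus K_2^*\longrightarrow J\longrightarrow0
$$

whose nonzero blocks are, up to sign, $\varphi_2^*$ and the differentials of $F^*$ and $K^*$.

## 3. Producing the formats

Call a link $(I,J;C)$ *biminimal* if $f_1,f_2,f_3$ are part of a minimal generating set of $I$ and also part of one of $J$. Its *size* is

$$
(a,b)=\bigl(\mu(I)-3,\ \mu(J)-3\bigr).
$$

By (L1), the ideal $I$ then has $a+3$ generators and type $b$. The reversed link $(J,I;C)$ is biminimal of size $(b,a)$.

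**Lemma 1.** *Let $I$ be perfect of grade 3 with $\mu(I)>3$. Suppose three members of a minimal generating set of $I$ have a common factor $h\in\mathfrak n$. Then there is a biminimal link $(I,J;C)$, of size $(\mu(I)-3,\ r(I))$.*

*Proof.* Write the three generators as $hu_1,hu_2,hu_3$.

We first choose a regular sequence $f_1,f_2,f_3$ with $f_i\equiv hu_i \pmod{\mathfrak nI}$. Suppose $f_1,\dots,f_{i-1}$ have been chosen. Since $I$ has grade 3, some $c\in I$ avoids all associated primes of $Q/(f_1,\dots,f_{i-1})$. Each of these finitely many primes contains at most one of the elements $hu_i+c^s$ with $s\ge2$, because the difference of two of them is a unit times a power of $c$. So one of these elements can serve as $f_i$.

Put $C=(f_1,f_2,f_3)$ and $J=C:I$. The $f_i$ are part of a minimal generating set of $I$.

Let $(F,\partial)$ be the minimal resolution of $Q/I$ and let $Z=\ker(F_1\to Q)$. Consider the bilinear map

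$$
\beta\colon F_1\times F_1\to Z,\qquad \beta(v,w)=\partial(v)\,w-\partial(w)\,v .
$$

Choose $v_i\in F_1$ with $\partial v_i=hu_i$, and $w_i\in v_i+\mathfrak nF_1$ with $\partial w_i=f_i$. Since $u_iv_j-u_jv_i\in Z$, we have

$$
\beta(w_i,w_j)\equiv\beta(v_i,v_j)=h\,(u_iv_j-u_jv_i)\equiv0\pmod{\mathfrak nZ}.
$$

In (L2), let $\varphi_1$ send the basis $e_1,e_2,e_3$ of $K_1$ to $w_1,w_2,w_3$. Then $\varphi_2(e_i\wedge e_j)$ may be any preimage of $\beta(w_i,w_j)$. As $\mathfrak nZ=\partial(\mathfrak nF_2)$, we can choose it in $\mathfrak nF_2$.

The presentation in (L2) now has all its entries in $\mathfrak n$. Hence $\mu(J)=r(I)+3=\mu(J/C)+3$, so the $f_i$ are also part of a minimal generating set of $J$. ∎

**Lemma 2.** *If $(I,J;C)$ is a biminimal link of size $(a,b)$ with $a\ge2$, then the same linkage class contains a biminimal link of size $(a,b+1)$.*

*Proof.* Write $C=(f,g,h)$, and put $C'=(f,g,h^2)$ and $I'=C':J$. Then $I'$ is linked to $J$. Since $h^2\in\mathfrak nJ$, (L1) gives

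$$
r(I')=\mu(J/C')=\mu(J)-2=b+1 .
$$

We claim that $I'=(f,g)+hI$. The inclusion $\supseteq$ follows from $IJ\subseteq C$. For the other inclusion, work modulo $(f,g)$, where $h$ is a nonzerodivisor. If $tJ\subseteq(h^2)$, then $th\in(h^2)$, so $t=hs$ for some $s$. Then $sJ\subseteq(h)$, so $s\in I$.

Let $f,g,u_0,\dots,u_a$ generate $I$ minimally. Then $f,g,hu_0,\dots,hu_a$ generate $I'$. To see that they do so minimally, consider a relation

$$
pf+qg+h\sum_i c_iu_i=0 .
$$

Since $f,g,h$ is a regular sequence, we have $p,q\in\mathfrak n$ and $\sum c_iu_i\in(f,g)$. The latter forces every $c_i$ to lie in $\mathfrak n$.

Thus $\mu(I')=a+3$. As $a\ge2$, Lemma 1 applies to the generators $hu_0,hu_1,hu_2$ of $I'$. ∎

## 4. An invariant of linkage

Let $R$ be a regular local ring of dimension 3, and write $\ell$ for length. For an ideal $I$ of finite colength, possibly $I=R$, put

$$
\delta(I)=\ell\bigl(\operatorname{Hom}_R(I,R/I)\bigr)-3\,\ell(R/I).
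$$

**Lemma 3.** *Let $C\subset R$ be generated by a regular sequence $f_1,f_2,f_3$. If ideals $I,J$ satisfy $C:I=J$ and $C:J=I$, then $\delta(I)=\delta(J)$. In particular, $\delta(C)=\delta(R)=0$.*

*Proof.* The ring $A=R/C$ is Artinian Gorenstein, so $\operatorname{Hom}_A(-,A)$ is exact and preserves length. Exactness gives $\operatorname{Hom}_A(J/C,A)\cong R/(C:J)=R/I$. By adjunction,

$$
\operatorname{Hom}_R(I,R/I)\cong\operatorname{Hom}_A\bigl(I\otimes_R(J/C),\,A\bigr).
$$

Also $C/IC\cong(R/I)^3$, because $C/C^2\cong A^3$. Therefore

$$
\delta(I)=\ell\bigl(I\otimes_R(J/C)\bigr)-\ell(C/IC). \tag{2}
$$

Let $N$ be the kernel of the multiplication map $I\otimes_RJ\to C$. Let $U$ and $V$ be the images of $I\otimes_R C$ and $C\otimes_R J$ in $I\otimes_RJ$. Multiplication maps $U$ onto $IC$, so it induces an exact sequence

$$
0\to N/(N\cap U)\to I\otimes_R(J/C)\to C/IC\to C/IJ\to0 .
$$

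By (2), and by the same argument with $I$ and $J$ exchanged,

$$
\delta(I)=\ell\bigl(N/(N\cap U)\bigr)-\ell(C/IJ),\qquad
\delta(J)=\ell\bigl(N/(N\cap V)\bigr)-\ell(C/IJ).
$$

An element of $N\cap U$ has the form $\sum a_i\otimes f_i$ with $a_i\in I$ and $\sum a_if_i=0$. Since the $f_i$ form a regular sequence, every $a_i$ lies in $C$, so the element lies in $V$. By symmetry, $N\cap U=N\cap V$. ∎

**Corollary 4.** *If $I\subset Q$ is a licci ideal of grade 3 and $P$ is a prime of height 3, then $\delta(I_P)=0$ in $Q_P$.*

*Proof.* Colon ideals commute with localization. So for any link $(I,J;C)$ with $C\subseteq P$, Lemma 3 gives $\delta(I_P)=\delta(J_P)$. If $C\not\subseteq P$, the same equality holds because $I_P=J_P=Q_P$. Thus $\delta(I_P)$ is constant on a linkage class. A complete intersection localizes to a complete intersection or to $Q_P$, and in both cases $\delta=0$. ∎

## 5. Two examples

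Let $x,y,z$ be part of a regular system of parameters of $Q$, and let $P=(x,y,z)$. Put

$$
I_1=P^2,\qquad
I_2=(x^2y,\ x^2z,\ xy^2,\ y^2z,\ xz^2,\ yz^2,\ x^3-y^3,\ x^3-z^3).
$$

**Lemma 5.** *The ideals $I_1$ and $I_2$ are perfect of grade 3, of formats $(1,6,8,3)$ and $(1,8,9,2)$ respectively. Neither is licci.*

*Proof.* We have $P^4\subseteq I_2$. Indeed, a quartic monomial that is not a pure power is divisible by one of the first six generators. Also $x^4=x(x^3-y^3)+y\cdot xy^2$, and similarly for $y^4$ and $z^4$.

The ring $\operatorname{gr}_P(Q)$ is a polynomial ring in three variables over $Q/P$. So the factors of the $P$-adic filtrations of $Q/I_1$ and $Q/I_2$ are free over $Q/P$, of ranks

$$
(1,3)\qquad\text{and}\qquad(1,3,6,2).
$$

The last factor $P^3/I_2$ has basis $x^3,\ xyz$. It follows that $\operatorname{pd}Q/I_j\le\operatorname{pd}Q/P=3$, so both ideals are perfect of grade 3.

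The filtrations also show that the remaining parameters of $Q$ form a regular sequence on $Q/I_j$. Factoring them out does not change the format. By Corollary 4, $I_j$ is not licci if $\delta((I_j)_P)>0$. Both the quotient by the remaining parameters and $Q_P$ are regular local rings with regular system of parameters $x,y,z$. It therefore suffices to compute the formats, and to show $\delta(I_j)>0$, when $\dim Q=3$ and $P=\mathfrak n$.

*Formats.* The six quadratic monomials are linearly independent in $\mathfrak n^2/\mathfrak n^3$, and the eight listed cubics are linearly independent in $\mathfrak n^3/\mathfrak n^4$. So $\mu(I_1)=6$ and $\mu(I_2)=8$.

The type is the dimension of the socle. For $Q/I_1$ the socle is $\mathfrak n/\mathfrak n^2$, of dimension 3. For $Q/I_2$ it lies in $\mathfrak n^2/I_2$, because $I_2\subseteq\mathfrak n^3$. If

$$
q=a_1x^2+a_2y^2+a_3z^2+b_1yz+b_2xz+b_3xy\qquad(a_i,b_i\in Q),
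$$

then $xq,\ yq,\ zq$ are congruent modulo $I_2$ to $a_ix^3+b_i\,xyz$ for $i=1,2,3$. These all vanish exactly when all $a_i,b_i$ lie in $\mathfrak n$. So the socle is $\mathfrak n^3/I_2$, of dimension 2.

*The invariant.* Put $M_j=\mathfrak n^j/I_j\subseteq Q/I_j$. A minimal presentation of $I_j$ has $m$ generators and $m+n-1$ relations, with coefficients in $\mathfrak n$. It exhibits $\operatorname{Hom}(I_j,M_j)$ as the kernel of a map $M_j^{\oplus m}\to(\mathfrak nM_j)^{\oplus(m+n-1)}$. Hence

$$
\delta(I_j)\ \ge\ m\,\ell(M_j)-(m+n-1)\,\ell(\mathfrak nM_j)-3\,\ell(Q/I_j).
$$

This gives

$$
\delta(I_1)\ge6\cdot3-8\cdot0-3\cdot4=6,\qquad
\delta(I_2)\ge8\cdot8-9\cdot2-3\cdot12=10 .
$$

Both numbers are positive. ∎

## 6. Proof of the theorem

Let $S$ be the set of sizes of biminimal links between non-licci grade 3 perfect ideals of $Q$. Each of $I_1$ and $I_2$ has three minimal generators divisible by $x$. By Lemmas 1 and 5, $S$ contains $(3,3)$ and $(5,2)$.

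The set $S$ is symmetric, so it also contains $(2,5)$. By Lemma 2 and symmetry, if $(a,b)\in S$ and $a,b\ge2$, then $(a,b+1)$ and $(a+1,b)$ lie in $S$. Hence $S$ contains every pair $(m-3,n)$ satisfying (1).

The first ideal of a link of that size has $m$ generators and type $n$. It is the required non-licci ideal of format $(1,m,m+n-1,n)$. ∎
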